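# Sharp Limits on Phase Locking in Driven π/2 and φ Bosonic Josephson Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how tightly the relative phase of a bosonic Josephson junction can be held by modulating the tunneling, with no restriction on waveform, amplitude or frequency. In the symmetric two-mode model, a set of initial states of positive area can be kept within $\pm\delta$ of a phase $\phi_0$ forever if and only if $\delta>\frac12\arcsin[(3-2\sqrt2)|\sin2\phi_0|]$. Every phase can thus be held to within $5^\circ$, but only $0$, $\pm\pi/2$ and $\pi$ can be held with unlimited precision. We also obtain the exact threshold when a static bias is allowed. For the $\pi/2$ mode we find the critical population imbalance and the critical mean tunneling at any given precision. The recently proposed $\pi/2$ mode with small imbalance is transient, whereas modes with large imbalance can last forever, even at nonzero mean tunneling.

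## I. Introduction

The current through a Josephson junction is set by the phase difference across it [1]. This phase normally rests at zero, but superconducting junctions can also rest at $\pi$ [2] or at an intermediate value, in which case they are called $\varphi$-junctions [3].

Two weakly coupled Bose–Einstein condensates form a bosonic Josephson junction (BJJ), whose mean-field motion resembles that of a pendulum with a momentum-dependent length [4]. BJJs have been realized in double wells [5] and with internal states [6], and periodic driving has been demonstrated [7].

Fast modulation of the tunneling stabilizes the $\pi$ mode, as in Kapitza's pendulum [8,9]. Zhang, Hänggi and Gong derived the averaged Hamiltonian for a strong harmonic drive and found additional stable fixed points [10]. Lerose *et al.* identified the corresponding phase of a driven ferromagnet, which appears when a Bessel function $J_0$ turns negative [11]. Goldman *et al.* studied pulsed drives [12]. These works analyze particular waveforms, mainly at high frequency. Optimal waveforms have been found for a linear oscillator [13].

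Lin and Jiang [14] proposed that a weak, fast drive of zero mean stabilizes a $\pi/2$ mode, and that any mean tunneling destroys it. They left open the critical parameters, the nonperturbative regime, and whether asymmetry can produce a $\varphi$-junction.

In this paper we decide which phase windows can be maintained by any tunneling drive at all. The answer is Eq. (13) for a symmetric junction and Eq. (19) when a static bias is allowed. Equations (14) and (15) give the thresholds of the $\pi/2$ mode, and Eq. (16) rules out permanent trapping at the parameters of Ref. [14]. To reach the thresholds, we extend the averaging of Refs. [10,11] to shaped waveforms and prove trapping for infinite time. To show that they cannot be passed, we use an exact argument that involves no averaging.

## II. A driven bosonic Josephson junction

The population imbalance $n$ and relative phase $\phi$ obey [4,14]

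$$
\dot n=-k(t)\sqrt{1-n^2}\sin\phi,\qquad
\dot\phi=\frac{k(t)\,n\cos\phi}{\sqrt{1-n^2}}+\Lambda n+\Delta E. \tag{1}
$$

The interaction $\Lambda\neq0$ and the bias $\Delta E$ are constant. The tunneling $k(t)$ is any real piecewise continuous function, and need not be periodic.

Equation (1) is invariant under each of

$$
(n,\phi,\Delta E)\to(-n,-\phi,-\Delta E),\quad(\phi,k)\to(\phi+\pi,-k),\quad(n,k,\Lambda)\to(-n,-k,-\Lambda).
$$

We may therefore take $\Lambda>0$ and target phases in $[0,\pi/2]$. We measure time in units of $1/\Lambda$, and restore $\Lambda$ in some final formulas.

On the Bloch sphere, put $x=\sqrt{1-n^2}\cos\phi$ and $y=\sqrt{1-n^2}\sin\phi$. Tunneling rotates the state about the $x$ axis, so we introduce the swing angle $\vartheta$ through

$$
y=\rho\cos\vartheta,\qquad n=\rho\sin\vartheta,\qquad \rho=\sqrt{1-x^2}.
$$

With $n_0=-\Delta E/\Lambda$ and $\zeta=n-n_0$, the Hamiltonian is $H=\zeta^2/2-kx$, and

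$$
\dot x=-\partial_\vartheta H=-y\zeta,\qquad \dot\vartheta=\partial_xH=-k-\frac{xn\zeta}{\rho^2}. \tag{2}
$$

The flow preserves the area $dn\,d\phi=dx\,d\vartheta$. We write $|\Sigma|$ for the area of a set $\Sigma$, and $\Sigma_t$ for its image at time $t$. For a symmetric junction ($n_0=0$), the variable $\xi=\operatorname{artanh}x$ gives

$$
\dot\xi=-\tfrac12\sin2\vartheta,\qquad \dot\vartheta=-k-x\sin^2\vartheta,\qquad \cot\phi=\frac{\sinh\xi}{\cos\vartheta}. \tag{3}
$$

We say that a drive **holds** a window $[\phi_1,\phi_2]$ if a set of initial states of positive area has $\phi(t)\in[\phi_1,\phi_2]$ for all $t\ge0$. The poles $n=\pm1$ count as part of every window. This is a weak notion of stability, which makes the impossibility results strong. Every drive that we construct holds an open set.

One general fact will be used repeatedly. *In a window inside $(0,\pi)$, almost every held solution has $\zeta$ changing sign at arbitrarily late times.* Indeed, let $\Sigma$ consist of held solutions for which $\zeta$ keeps one sign after a given integer time $j$. Then $x$ is monotone, so

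$$
\int_j^\infty dt\int_{\Sigma_t}|y\zeta|\,dx\,d\vartheta\le2|\Sigma|.
$$

Since $y\zeta$ vanishes only on curves, the inner integral has a positive lower bound depending only on $|\Sigma|$, unless $|\Sigma|=0$. Hence $|\Sigma|=0$.

## III. Ponderomotive potential for large swings

### A. Permanent trapping

Let $\alpha$ be smooth and $2\pi$-periodic, and choose

$$
k(t)=k_0-\omega\,\alpha'(\omega t). \tag{4}
$$

In the moving frame $\psi=\vartheta-\alpha(\omega t)$, the Hamiltonian contains no term of order $\omega$. Its average over a period is

$$
\bar H=\tfrac12\left\langle[\rho\sin(\psi+\alpha)-n_0]^2\right\rangle-k_0x. \tag{5}
$$

Averaging alone controls the motion only for a finite time. Appendix A proves the following statement for infinite time.

**Trapping criterion.** *Suppose $\bar H$ has a nondegenerate local minimum and takes a value at least as low at another point of the sphere. Let $\mathcal D$ be a closed disc around the minimum, bounded by a level curve and containing no other critical point. Let $\mathcal D'$ be a smaller disc of this kind. For all sufficiently large $\omega$, every solution starting with $(x,\psi)\in\mathcal D'$ stays in $\mathcal D$ forever. The same holds for maxima, with "low" replaced by "high".*

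During one period the extremum $(x_0,\psi_0)$ traces the arc $x=x_0$, $\vartheta=\psi_0+\alpha$. Taking $\mathcal D$ small shows that any window containing this arc in its interior can be held.

### B. π/2- and φ-phase modes

Set $n_0=0$ until Sec. VI, and take $\alpha$ odd. Define

$$
b=-\langle\cos2\alpha\rangle,\qquad G_0=\frac{1+b}2,\qquad G(\psi)=G_0-b\sin^2\psi.
$$

Choose $k_0=-G_0x_0$ with $|x_0|<1$. Completing the square in Eq. (5) gives

$$
\bar H=\text{const}-\frac12\left[G\Big(x-\frac{G_0x_0}{G}\Big)^2+U(\psi)\right],\qquad
U=b\sin^2\psi\,\Big(1-\frac{G_0x_0^2}{G}\Big). \tag{6}
$$

The ponderomotive potential $U$ requires no expansion in $n$. Small oscillations about $(x_0,0)$ have squared frequency

$$
\nu_0^2=\Lambda^2\,b\,G_0(1-x_0^2). \tag{7}
$$

For $b>0$ this point is a nondegenerate maximum of $\bar H$, with an equal maximum at $\psi=\pi$, so the trapping criterion applies. For $b<0$ it is a saddle.

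Write $x_0=\cos\chi_0$. Along the arc, Eq. (3) gives

$$
\cot\phi=\frac{\cot\chi_0}{\cos\alpha(\omega t)}. \tag{8}
$$

For $x_0=0$ and $\max|\alpha|<\pi/2$, the phase equals $\pi/2$ on the whole arc. Arbitrarily narrow windows around $\pi/2$ can therefore be held.

For the harmonic drive $\alpha=A\sin\omega t$ we recover $b=-J_0(2A)$ [10,11]. The $\pi/2$ mode then exists for $1.203\le A<\pi/2$. The discs $Gx^2+b\sin^2\psi\le\mathcal E$ with $\mathcal E<b\cos^2A$ have $|\psi|+A<\pi/2$, so their phase stays in $(0,\pi)$. On the line $n(0)=0$ they cover

$$
\cos^2\phi(0)<\frac{2b\cos^2A}{1+b},
$$

and each compact part of this range is trapped for large $\omega$.

For $x_0\ne0$, the harmonic drive makes $\tan\phi$ vary by a factor $\sec A>2.77$. A shaped drive does better. Take

$$
\alpha=a\tanh(M\sin\omega t),\qquad \pi/4<a<\pi/2. \tag{9}
$$

Then $|\alpha|<a$, and $b\to-\cos2a>0$ as $M\to\infty$. For $0<\phi_1<\phi_2<\pi/2$, define

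$$
R=\tan\phi_2/\tan\phi_1.
$$

If $R>\sqrt2$, choose $a$ with $\sec a<R$. Then choose $\chi_0$ with $\cot\phi_2<\cot\chi_0<\cos a\cot\phi_1$. By Eq. (8), the arc lies inside the window. Thus **every window with $R>\sqrt2$ can be held.**

## IV. Narrowest φ-phase mode

### A. Counting encounters

We now allow an arbitrary drive. Let $(u,\vartheta)$ be coordinates with area element $J\,du\,d\vartheta$. Two solutions have an *encounter* when $u_1=u_2$.

The joint flow of a pair preserves four-dimensional volume. The volume of pairs from $\Sigma\times\Sigma$ that have an encounter per unit time is therefore the flux

$$
\Phi(t)=\int du\iint|\dot u_1-\dot u_2|\,J_1J_2\,d\vartheta_1d\vartheta_2,
$$

where both points range over $\Sigma_t$. Apply the change-of-variables formula, with multiplicity, to the map from $(t,u,\vartheta_1,\vartheta_2)$ to the two initial states. It shows that $\int\Phi\,dt$ is the integral over $\Sigma\times\Sigma$ of the number of encounters. If almost every pair has at most one, then

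$$
\int_0^T\Phi(t)\,dt\le|\Sigma|^2. \tag{10}
$$

This counting is in the spirit of Glimm's interaction functional [15].

Take $u=x$, and consider two distinct solutions that stay in the **lune** $|\vartheta|\le\pi/4$, that is, $|n|\le y$. Put $D=\xi_1-\xi_2$ and $\Theta=\vartheta_2-\vartheta_1$. The drive cancels from their equations:

$$
\dot D=\tfrac12(\sin2\vartheta_2-\sin2\vartheta_1),\qquad
\dot\Theta=(x_1-x_2)\sin^2\vartheta_1-x_2(\sin^2\vartheta_2-\sin^2\vartheta_1). \tag{11}
$$

In the lune, $\dot D$ has the strict sign of $\Theta$. Also $\dot\Theta\ge-|\Theta|$ whenever $D\ge0$. At an encounter, label the solutions so that $\Theta>0$. Then $\Theta$ stays positive and $D$ keeps increasing, so there is no second encounter. This is an instance of Kamke's comparison principle [16].

It remains to bound the flux from below. Suppose $|\vartheta|\le a<\pi/4$, and let $x=\cos\chi$ with $\chi$ confined to an interval of length $w$. Then

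$$
|\dot x_1-\dot x_2|\ge\rho^2\cos2a\,|\Theta|
$$

at an encounter. If the slice of $\Sigma_t$ at fixed $x$ has length $\ell(x)$, then $\iint|\Theta|\,d\vartheta_1d\vartheta_2\ge\ell^3/3$, since an interval minimizes this integral. Hölder's inequality and $\int dx/\rho=w$ give

$$
\Phi\ge\frac{\cos2a}{3}\int\rho^2\ell^3dx\ge\frac{\cos2a}{3w^2}|\Sigma|^3 .
$$

By Eq. (10), the states that remain in this region for a time $T$ have area

$$
|\Sigma|\le\frac{3w^2}{T\cos2a}. \tag{12}
$$

For the full lune, use instead

$$
|\dot x_1-\dot x_2|=\rho^2\cos(\vartheta_1+\vartheta_2)|\sin\Theta|\ge\rho^2(2\Theta/\pi)^2.
$$

Now $\iint\Theta^2\,d\vartheta_1d\vartheta_2\ge\ell^4/6$, and $\int_{-1}^1\rho^{-2/3}dx$ is finite. Hölder's inequality gives $\Phi\ge\text{const}\,|\Sigma|^4$, so $|\Sigma|\le C/\sqrt T$ with an absolute constant $C$. In particular, **no drive keeps a set of positive area in the lune forever.**

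### B. Critical window

Let $0<\phi_1<\phi_2<\pi/2$, $w=\phi_2-\phi_1$ and $R\le\sqrt2$. Consider solutions that stay in the window during $[0,T]$, and put $\eta=x/\cos\phi_2$.

In the window, $\sqrt{1-n^2}\le\eta$ and $y\ge x\tan\phi_1$. If $\eta<1$ and $n>0$ at some time, then $n\ge\sqrt{1-\eta^2}$ and

$$
\dot\eta\le-\tan\phi_1\,\eta\sqrt{1-\eta^2}.
$$

These conditions persist. After a further time $\tau$, we have $\eta\le\operatorname{sech}(\tau\tan\phi_1)$ and $n\ge\tanh(\tau\tan\phi_1)$. If $\eta<1$ and $n<0$, the same argument applies backward in time.

A solution with $\eta<1$ somewhere in $[\tau,T-\tau]$ must therefore begin near $n=-1$ or end near $n=1$. By area preservation, such solutions occupy an area at most $4we^{-2\tau\tan\phi_1}$.

All the others have $\cos\phi_2\le x\le\cos\phi_1$ throughout $[\tau,T-\tau]$. For them $\chi\in[\phi_1,\phi_2]$, and

$$
\cos\vartheta=\cot\chi\tan\phi\ge1/R .
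$$

They lie in the lune, so Sec. IV A applies with $\cos2a=2/R^2-1$. Taking $\tau=T/4$, we bound the total surviving area for $R<\sqrt2$ by

$$
S(T)\le\frac{6R^2w^2}{(2-R^2)\Lambda T}+4w\,e^{-\Lambda T\tan\phi_1/2}.
$$

At $R=\sqrt2$, the first term is replaced by $C\sqrt{2/(\Lambda T)}$. In both cases $S(T)\to0$ uniformly over all drives. For comparison, $k=0$ gives $S(T)=w^2/(\Lambda T)$ at long times. Below threshold, no drive improves on switching off the tunneling by more than a constant factor.

For $\phi_{1,2}=\phi_0\mp\delta$, we have $R=(\sin2\phi_0+\sin2\delta)/(\sin2\phi_0-\sin2\delta)$. Windows around $0$ and $\pi$ are held by a constant $k$ of suitable sign. Combining this with Sec. III proves our main result.

**In a symmetric junction with any $\Lambda\ne0$, the window $|\phi-\phi_0|\le\delta$ can be held by some drive if and only if**

$$
\boxed{\;\delta>\delta_c(\phi_0)=\tfrac12\arcsin\!\big[(3-2\sqrt2)\,|\sin2\phi_0|\big].\;} \tag{13}
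$$

Whenever it can be held, a smooth periodic drive suffices. The largest critical half-width is $\delta_c(\pi/4)\approx4.94^\circ$. The harmonic modes of Eq. (8) need about $14^\circ$ at that phase.

### C. Analogy to pendulum

The drive is linear in $x$, so it does not enter the curvatures

$$
\partial_x^2H=-\sin^2\vartheta,\qquad \partial_\vartheta^2H=\rho^2\cos2\vartheta .
$$

Inside the lune they have opposite signs, as at a saddle. Shaking can confine the pendulum only by swinging it beyond $|\vartheta|=\pi/4$, where the second curvature changes sign.

At $\phi=\pi/2$, this means shortening the rod $\sqrt{1-n^2}$ below $1/\sqrt2$. Momentum shortening is thus essential, as suggested in Ref. [14], but it must be large.

The same swing at fixed $x$ reduces $y$ by the factor $\sqrt2$. It therefore changes $\tan\phi=y/x$ by that factor, which is the origin of Eq. (13). At $x=0$ the swing leaves the phase unchanged, which explains why $\pi/2$ is special.

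## V. π/2-phase mode

### A. Critical imbalance and mean tunneling

Fix the window $|\phi-\pi/2|\le\delta$, with $0<\delta<\pi/2$. A state in it lies in the lune if $|n|\le n_c$, where

$$
n_c=\frac{\cos\delta}{\sqrt{1+\cos^2\delta}}. \tag{14}
$$

Apply Sec. IV A starting from each integer time. It follows that **almost every held solution has $|n|>n_c$ at arbitrarily late times.**

This value is sharp. In Eq. (9), let $a$ approach $\pi/4$ and let $\cot\chi_0$ approach $\tan\delta/\sqrt2$, keeping $\cot\chi_0<\tan\delta\cos a$. The arc stays inside the window, and its imbalance is bounded by $\sin\chi_0\sin a\to n_c$. For narrow windows $n_c\to1/\sqrt2$.

Next let $k$ be periodic with mean $k_0$. Since $|\vartheta|\le\pi/2$ in the window, averaging Eq. (3) over a long time gives $|k_0|\le\Lambda\max|x|\sin^2\vartheta$. With $c=\cos\vartheta$, the window imposes $|\sinh\xi|\le c\tan\delta$. Hence

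$$
|k_0|\le k_c=\Lambda\max_{0\le c\le1}\frac{c(1-c^2)\tan\delta}{\sqrt{1+c^2\tan^2\delta}}. \tag{15}
$$

The maximum occurs at $c^2=2/(3+\sqrt{9+8\tan^2\delta})<1/2$. This corresponds to a swing larger than $\pi/4$, so we may use Eq. (9) with $\cos a=c$.

As $M\to\infty$, we have $G_0\to1-c^2$. Every $x_0$ with $|x_0|<c\tan\delta/\sqrt{1+c^2\tan^2\delta}$ keeps the arc inside the window, and $k_0=-\Lambda G_0x_0$. Thus **every mean with $|k_0|<k_c$ is compatible with a permanent $\pi/2$ mode, and no mean with $|k_0|>k_c$ is.** For small $\delta$, $k_c\simeq2\Lambda\delta/(3\sqrt3)$.

### B. Discussion of results

We can now test the weak drive of Ref. [14] at arbitrary interaction strength. Almost every held solution passes through $\vartheta=0$ and later leaves the lune. Let $t_2$ be the first subsequent time at which $|\vartheta|=\pi/4$, and let $t_1$ be the last zero of $\vartheta$ before it. Equation (3) gives

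$$
\pm\frac\pi4=-\int_{t_1}^{t_2}k\,dt+\int x\tan\vartheta\,d\xi .
$$

On this interval $\xi$ is monotone, $|\tan\vartheta|\le1$ and $|x|\le\sin\delta$. The last integral contributes toward the left-hand side for only one sign of $x$. That contribution is at most $\int_0^{\operatorname{artanh}\sin\delta}\tanh\xi\,d\xi=\ln\sec\delta$. Therefore

$$
\left|\int_{t_1}^{t_2}k\,dt\right|\ge\frac\pi4-\ln\sec\delta. \tag{16}
$$

Reference [14] uses $k=-\cos\omega't$ with $\omega'=8$, for which the left side is at most $1/4$. **For no value of the interaction does this drive hold $|\phi-\pi/2|\le0.94$.**

That work reports an interval of trapped initial phases on the line $n(0)=0$. In fact, at most one point of this line stays in the window just given. By the estimate above, any such solution stays in the lune. Two of them would start with $D>0$ and $\Theta=0$. Since $\vartheta_1\not\equiv0$, Eq. (11) then gives $\Theta>0$ at a later time. By the same comparison argument, the open rectangle of states between them would remain between them, and hence in the lune. This contradicts Sec. IV A.

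The mode can nevertheless appear stable for a long time. With $A=1/8$ and the interaction $10^{-3}$ used in Ref. [14], Eq. (7) gives a growth rate of about $8.8\times10^{-5}$ in the averaged dynamics. One growth time exceeds $10^4$ drive periods. The linearization in Ref. [14] drops the feedback of the phase on $n$ that produces this growth.

## VI. Asymmetric junction

We finally allow a constant bias. For $|n_0|<1$, put $r_0=\sqrt{1-n_0^2}$ and define

$$
x=r_0\cos\chi,\qquad Y=r_0\sin\chi,\qquad \vartheta_0(x)=\arctan(n_0/Y),\qquad \beta=\vartheta-\vartheta_0(x).
$$

The variables $(x,\beta)$ are canonical, and $\beta=0$ is the line $n=n_0$. With $\kappa=(n_0/Y)\tan(\beta/2)$, we have $\zeta=Y(1-\kappa)\sin\beta$. The derivatives of $h=\zeta^2/2$ at fixed $\beta$ are

$$
h_x=-x(1-\kappa)\sin^2\beta,\qquad h_{xx}=\sin^2\beta\,\Big(\frac{\kappa}{\sin^2\chi}-1\Big). \tag{17}
$$

The phase is given by

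$$
\tan\phi=\tan\chi\,\big[1-2\sin^2(\beta/2)-2\kappa\cos^2(\beta/2)\big]. \tag{18}
$$

A bias thus offers a second route to stability, because $h_{xx}$ turns positive for $\kappa>\sin^2\chi$.

Suppose $\tan\phi_1<\tan\phi_2\cos2\phi_2$. Choose $\chi$ just below $\phi_2$ and $\kappa_1$ just above $\sin^2\chi$, so that $(1-2\kappa_1)\tan\chi>\tan\phi_1$. Take a small $\beta_1>0$, and choose $n_0$ so that $\kappa=\kappa_1$ at $\beta_1$. By Eq. (18), the arc $0\le\beta\le\beta_1$ at $x_0=r_0\cos\chi$ lies inside the window.

Let $\alpha=\beta_1$ for a small fraction $p$ of the period, and $\alpha=\beta_2$ otherwise. At $\beta=0$ we have $h_\beta=0$ and $h_{\beta\beta}=Y^2$. We can therefore choose $\beta_2=O(p)$ so that $\langle h_\beta\rangle=0$.

Setting $k_0=\langle h_x\rangle<0$ makes $(x_0,\vartheta_0(x_0))$ a critical point of $\bar H$. In the coordinates $(x,\psi-\vartheta_0(x))$, its Hessian is

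$$
\begin{pmatrix}p\,h_{xx}(x_0,\beta_1)+O(p^2)&O(p)\\O(p)&Y^2+O(p)\end{pmatrix},
$$

which is positive definite for small $p$. The mirror point, with $-x_0$ and the same $\psi$, has lower energy because $k_0x_0<0$.

These strict inequalities survive when $\alpha$ is replaced by a smooth function with the same range that is close to it in $L^1$. The trapping criterion then shows that the window can be held. Appendix B proves that no other improvement is possible.

**A window with $0<\phi_1<\phi_2<\pi/2$ can be held by some tunneling drive and some constant bias if and only if**

$$
\boxed{\;\tan\phi_1<\tan\phi_2\,\max\Big\{\frac1{\sqrt2},\ \cos2\phi_2\Big\}.\;} \tag{19}
$$

Asymmetry helps only when $\phi_2<\pi/8$. For small $\phi_0$, it reduces the critical half-width from $(3-2\sqrt2)\phi_0$ to $\phi_0^3$ at leading order. Our construction approaches this limit as $n_0\to1$. Even with a bias, only $0$, $\pm\pi/2$ and $\pi$ can be held with unlimited precision.

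## VII. Conclusion

We have found the exact precision to which tunneling modulation can lock the phase of a BJJ, with and without a static bias. A $\varphi$-phase mode needs no asymmetry, but its phase must oscillate by a definite amount. A narrow $\pi/2$ mode needs an imbalance of about $1/\sqrt2$, and it tolerates a finite mean tunneling.

Since $\dot n=-ky$, holding a window inside $(0,\pi)$ requires $k$ to change sign. Internal-state junctions [6], in which the phase of the coupling field can be reversed, are therefore natural candidates.

Our results concern the conservative two-mode mean-field model. The impossibility statements hold at every frequency. The constructions require a sufficiently high frequency, for which we have not derived a numerical bound. Finite atom number, higher modes and time-dependent bias remain to be studied.

## Appendix A: Invariant curves

We use Moser's small twist theorem [17] in the following form. Fix an annulus $\nu_1\le\nu\le\nu_2$ with angle $\sigma$. There are an integer $q$ and a constant $c_0>0$, independent of $\epsilon\in(0,1]$, with the following property. Suppose that a smooth map

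$$
\sigma'=\sigma+\epsilon(\nu+f_1),\qquad \nu'=\nu+\epsilon f_2 \tag{A1}
$$

satisfies $\|f_1\|_{C^q}+\|f_2\|_{C^q}<c_0$, and that every closed curve encircling the annulus meets its image. Then the map has an invariant closed curve encircling the annulus.

We first check the twist. The function $\bar H$ is polynomial in the Cartesian coordinates of the moving frame. The period of its closed orbits around the minimum is therefore analytic in the energy.

Continue this family of orbits up to its maximal energy $E_*$. It fills a component of $\{\bar H<E_*\}$. The second point assumed in the criterion lies in another component, because $\bar H$ exceeds its local minimum everywhere else in the first one.

The boundary of the first component contains a critical point, since otherwise the family could be continued. The orbits approach this point. Their diameters stay bounded below, because they separate fixed neighborhoods of the two given points. Near a critical point the speed is at most proportional to the distance from it, so the period diverges.

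The period is thus nonconstant, and its derivative has only isolated zeros. Between $\partial\mathcal D'$ and $\partial\mathcal D$ there is consequently a closed annulus on which the orbital frequency $\nu$ is a valid radial coordinate. Let $\sigma$ be the angle that advances uniformly along the orbits.

Put $\epsilon=2\pi/\omega$. In the time variable $\omega t$, the exact vector field in the moving frame is proportional to $\epsilon$. Its period map is smooth in $\epsilon$ and agrees to first order with the time-$\epsilon$ flow of $\bar H$. It therefore has the form (A1), with $f_{1,2}=O(\epsilon)$ in $C^q$.

The map preserves area on the sphere and is close to the identity. An encircling curve must therefore meet its image, since otherwise the two would enclose different areas. For large $\omega$, Moser's theorem gives an invariant curve, which bounds an invariant disc containing $\mathcal D'$. Within one period a solution moves by $O(\epsilon)$, so it never leaves $\mathcal D$. For a maximum, apply the same argument to the level sets of $-\bar H$.

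## Appendix B: Necessity with a static bias

Suppose Eq. (19) fails and a set of positive area is held. In particular $R\le\sqrt2$. We construct a coordinate $u$ for which Eq. (10) gives a contradiction.

**1. The accessible region.** By Sec. II, $|n_0|<1$. Moreover, there is a set $\Sigma$ of positive area whose solutions have a zero of $\zeta$ before a fixed time $j$, and further zeros at arbitrarily late times. We consider $t\ge j$.

At a zero of $\zeta$ we have $x=r_0\cos\phi$, and between zeros $x$ is monotone. Hence $\chi\in[\phi_1,\phi_2]$.

The reversal $(t,n,n_0)\to(-t,-n,-n_0)$ preserves the form of Eq. (1). It also preserves the property of lying between two zeros and the number of encounters. We may therefore assume $n_0\ge0$.

If $n<0$, then $x$ has increased since $n$ last vanished, so $x\ge\cos\phi_2$. The solutions thus lie in the compact part $\mathcal R$ of the window where $\chi\in[\phi_1,\phi_2]$ and either $n\ge0$ or $x\ge\cos\phi_2$.

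**2. The coordinate.** Let $\xi_*=\operatorname{artanh}(\cos\phi_2)$ and $v=\xi-\xi_*$. Define

$$
u=v\,e^{-\mu\vartheta},\qquad \gamma=\mu v,\qquad
\mu=\begin{cases}0,&v\le0,\\ \sqrt2\,n_0/\sin\phi_2,&v>0.\end{cases}
$$

For points of $\mathcal R$ with $v>0$, the inequality $y\ge x\tan\phi_1$ gives

$$
\sqrt2\cos\vartheta\ge\frac{\sinh\xi}{\sinh\xi_*}\ge e^v. \tag{B1}
$$

Applied to the point $(x,\vartheta_0(x))\in\mathcal R$, this yields $\vartheta_0\le\pi/4$, $v\le\ln\sqrt2$ and $\mu\le\sqrt2\sin\vartheta_0\le1$. Since $d\vartheta_0/d\xi=x\tan\vartheta_0$, we have $\gamma\,d\vartheta_0/d\xi<1$. Consequently, $u$ increases with $x$ at fixed $\beta$, and $\beta$ increases with $\vartheta$ at fixed $u$.

**3. Motion at equal $u$.** Equation (2) gives

$$
\dot u=\mu ku-F,\qquad F=e^{-\mu\vartheta}\rho^{-2}\zeta\,(y-\gamma xn).
$$

Along a level curve of $u$, derivatives with respect to $\vartheta$ are $x'=\gamma\rho^2$, $y'=-n-\gamma xy$, $n'=y-\gamma xn$ and $\gamma'=\mu\gamma$. They give

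$$
F'=e^{-\mu\vartheta}\rho^{-2}Q,\qquad Q=(y-\gamma xn)^2-\zeta\big[(1+\gamma^2)n+\mu y\big]. \tag{B2}
$$

We claim that $Q>0$ strictly between any two points of $\mathcal R$ on such a curve with $u\neq0$.

For $v<0$, we have $n\ge0$ and $Q=y^2-\zeta n$. This is positive if $n\le n_0$. If $n>n_0$, then $Y\le x\tan\phi_2\le\sqrt2\,y$, so

$$
\zeta n\le n^2-n_0^2=Y^2-y^2\le y^2.
$$

Thus $Q\ge0$ at both endpoints. Since $Q=\rho^2-2n^2+n_0n$ is strictly concave in $n$, the claim follows.

For $v>0$, Eq. (B1) holds along the whole segment, because $v-\ln\cos\vartheta$ is convex there. Put $c=\cos\vartheta$, $s=\sin\vartheta$, $s_0=n_0/\rho$ and $g=\sqrt2c-1$. Then $g\ge v\ge\gamma$, and

$$
\frac Q{\rho^2}=\cos2\vartheta+(s_0-\mu c)s+\mu s_0c-\gamma x\sin2\vartheta+\gamma^2\big[x^2s^2-(s-s_0)s\big].
$$

The first term equals $2g+g^2$. From $1\le\sin\phi_2/\rho\le e^v\le1+g$, we get $|s_0-\mu c|\le g/\sqrt2$. Since $|s|$ and $s_0$ are at most $1/\sqrt2$, the remaining four terms are at least $-g/2$, $0$, $-g$ and $-g^2$. Hence $Q\ge\rho^2g/2>0$.

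**4. Motion at equal $\beta$.** The function

$$
m(\chi)=\tan\chi\,\max\{1/\sqrt2,\cos2\chi\}
$$

is increasing, because $\cos2\chi>\sin^22\chi$ for $\chi\le\pi/8$. If $\kappa>\sin^2\chi$ at a point of $\mathcal R$, Eq. (18) would give

$$
\tan\phi<\tan\chi\cos2\chi\le m(\phi_2)\le\tan\phi_1,
$$

which is impossible in the window. Thus $\kappa\le\sin^2\chi$ on $\mathcal R$.

When positive, $\kappa/\sin^2\chi=n_0\tan(\beta/2)/(r_0\sin^3\chi)$ increases with $x$. By Eq. (17), $h_{xx}\le0$ on every segment of constant $\beta$ running from a point of $\mathcal R$ toward smaller $x>0$.

**5. At most one encounter.** Pairs that ever have $u_1=u_2=0$ are parametrized by three variables. They have zero volume, and we discard them.

At any other encounter, label the solutions so that $B=\beta_2-\beta_1>0$. Steps 2 and 3 show that $V=u_1-u_2$ has $\dot V=F_2-F_1>0$. Thus $V$ becomes positive, and it cannot return to zero while $B>0$.

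Suppose $B$ first reaches zero while $V>0$. Near that time $x_1>x_2$, and step 4 gives

$$
\dot B=h_x(x_2,\beta_2)-h_x(x_1,\beta_1)\ge-C'|B|
$$

for some constant $C'$. This prevents $B$ from reaching zero. Nor can $B$ and $V$ vanish together, since the solutions are distinct. There is therefore no second encounter.

**6. The flux.** Remove from $\mathcal R$ an open strip around $v=0$ of area less than $|\Sigma|/2$. On the compact remainder, $J$ is bounded above and below.

By the Cauchy–Schwarz inequality, the pairs of points of $\Sigma_t$ in this remainder with equal $u$ have $J_1J_2\,du\,d\vartheta_1d\vartheta_2$ measure at least $\text{const}\,|\Sigma|^2$. Those with $|\vartheta_1-\vartheta_2|<\epsilon$ contribute $O(\epsilon)$, so for a small fixed $\epsilon$ at least half of this bound remains. On the remaining pairs, step 3 and compactness bound $|\dot u_1-\dot u_2|=|F_1-F_2|$ away from zero.

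Hence $\Phi(t)$ has a positive lower bound for all $t\ge j$. This contradicts Eq. (10) and completes the proof of Eq. (19).

## References

[1] B. D. Josephson, Phys. Lett. **1**, 251 (1962).

[2] L. N. Bulaevskii, V. V. Kuzii, and A. A. Sobyanin, JETP Lett. **25**, 290 (1977).

[3] A. Buzdin and A. E. Koshelev, Phys. Rev. B **67**, 220504 (2003).

[4] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[5] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[6] T. Zibold, E. Nicklas, C. Gross, and M. K. Oberthaler, Phys. Rev. Lett. **105**, 204101 (2010).

[7] S.-C. Ji *et al.*, Phys. Rev. Lett. **129**, 080402 (2022).

[8] P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951).

[9] E. Boukobza, M. G. Moore, D. Cohen, and A. Vardi, Phys. Rev. Lett. **104**, 240402 (2010).

[10] Q. Zhang, P. Hänggi, and J. Gong, Phys. Rev. A **77**, 053607 (2008); arXiv:0711.4445.

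[11] A. Lerose, J. Marino, A. Gambassi, and A. Silva, Phys. Rev. B **100**, 104306 (2019); arXiv:1803.04490.

[12] N. Goldman *et al.*, PRX Quantum **4**, 040327 (2023); arXiv:2304.05865.

[13] A. Lazarus and E. Trélat, arXiv:2508.00006.

[14] J. Lin and Q.-D. Jiang, arXiv:2411.06619; Ann. Phys. **483**, 170247 (2025). Our comparisons refer to the arXiv text.

[15] J. Glimm, Commun. Pure Appl. Math. **18**, 697 (1965).

[16] E. Kamke, Acta Math. **58**, 57 (1932).

[17] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II **1962**, 1 (1962).
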